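\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eg}{\varepsilon_\gamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Instability of the homogeneous cooling state]
{Failure of the Ernst--Brito conjecture for the inelastic Boltzmann
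equation with very hard interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the freely cooling, spatially homogeneous Boltzmann equation for
inelastic particles with collision rate $|(v-w)\cdot n|^\gamma$. Ernst and
Brito conjectured that the rescaled solutions of dissipative Boltzmann
equations approach a universal self-similar profile. We prove that this is
false for large $\gamma$, in every dimension and for every restitution
coefficient $\alpha\in(0,1)$. Every radially symmetric profile is linearly and
nonlinearly unstable, and the initial data whose solution converges to such a
profile form a meagre set. The proof rests on a family of approximate collision
invariants, which produce eigenvalues close to $1+2\pi ij/\log\alpha$,
$j\in\mathbb Z$, and on a spectral analysis of the linearised semigroup in a
weighted $L^1$ space.
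\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the large-time behaviour of the velocity distribution
$g(\tau,v)$, $v\in\R^d$, $d\ge1$, of a granular gas which receives no energy
from outside. It solves
\begin{equation}\label{BE}
 \partial_\tau g=\Q(g,g),\qquad g(0)=f_0 .
\end{equation}
Here $\Q$ is the Boltzmann operator for collisions with constant restitution
coefficient $\alpha\in(0,1)$, occurring at a rate proportional to
$|(v-w)\cdot n|^\gamma$, where $n$ is the impact direction (see Subsection
\ref{sec:model}).

\subsection{Setting of the problem}

This family of models was introduced for all $\gamma\ge0$ by Ernst and Brito
\cite{EB2}. It contains inelastic Maxwell molecules ($\gamma=0$) and inelastic
hard spheres ($\gamma=1$). Collisions preserve mass and momentum and dissipate
energy, so that $g(\tau)$ collapses to a Dirac mass. To describe the collapse,
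set $D_\sigma g(v)=\sigma^{-d}g(v/\sigma)$. For $\gamma>0$, the function
$f(t)=D_{e^t}\,g\big((e^{\gamma t}-1)/\gamma\big)$ solves
\begin{equation}\label{SS}
 \partial_tf+\dv(vf)=\Q(f,f),\qquad f(0)=f_0 .
\end{equation}
A stationary solution of \eqref{SS} which is a probability density is called a
\emph{profile}, or homogeneous cooling state. We say that $g$ has the
\emph{scaling limit} $G$ if $G$ is a probability density and
\[
 \lim_{\tau\to\infty}\|D_{\sigma(\tau)}g(\tau)-G\|_{L^1}=0
 \qquad\text{for some function }\sigma(\tau)>0 .
\]
By Scheff\'e's lemma, pointwise convergence to $G$ is enough for this.

The \emph{Ernst--Brito conjecture} \cite{EB1} states that, for general initial
data, solutions of dissipative Boltzmann equations rescaled by their thermal
velocity approach a universal scaling solution. It was drawn from the cases
$\gamma=0$ and $\gamma=1$, and the same scenario was then put forward for the
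whole family, with a stability threshold located at $\gamma=0$ \cite{EB2,ETB}.
Since radial data stay radial, a universal limit has to be radially symmetric
(which means even if $d=1$).

As far as we know, all rigorous results on this question support the
conjecture. It was proved for Maxwell molecules in \cite{BC,BCT}. For hard
spheres, Mischler and Mouhot constructed profiles in \cite{MM1}, and proved
their uniqueness and attractivity for $\alpha$ close to $1$ in \cite{MM2}. In
dimension one, profiles for $\gamma>0$ were constructed in \cite{ABCL}, and
uniqueness for sticky collisions and small $\gamma$ was obtained in
\cite{ABCLT} as a first step towards the conjecture. The familiar instability
of the cooling state, namely clustering \cite{GZ}, is a spatial phenomenon and
plays no role in \eqref{BE}.

\subsection{Main results and strategy of proof}

Let $\omega_s(v)=1+|v|^s$ and $L^1_s=L^1(\R^d,\omega_s\dd v)$. Throughout,
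$\gamma\ge\max(4,d)$, and $K\ge\gamma$ is arbitrary. We set
\[
 \X=L^1_K,\qquad \Y=L^1_{K+\gamma},\qquad
 \PP=\Big\{f\in\X\,;\ f\ge0,\ \int f=1,\ \int vf=0\Big\}.
\]
The set $\PP$ is a complete metric space, on which \eqref{BE} is globally well
posed (Proposition \ref{cauchy}), and it contains radial profiles (Proposition
\ref{exist}). Our main result is the following.

\begin{theo}\label{main}
Let $d\ge1$ and $\alpha\in(0,1)$. There is $\gamma_0=\gamma_0(d,\alpha)$ such
that, for every $\gamma\ge\gamma_0$:
\begin{enumerate}
\item The set of $f_0\in\PP$ for which the solution of \eqref{BE} has a
radially symmetric scaling limit is meagre in $\PP$. In particular, there is no
universal scaling limit.
\item Every radial profile $F\in\PP$ is nonlinearly unstable. More precisely,
there is $\eta_F>0$ such that the solution of \eqref{SS} satisfies
$\limsup_{t\to\infty}\|f(t)-F\|_{L^1}\ge\eta_F$ for all $f_0$ outside a meagre
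subset of $\PP$.
\end{enumerate}
\end{theo}

The theorem stems from a property of the linearised operator
\[
 \LL h=-\dv(vh)+2\Q(F,h).
\]
Write $\hat v=v/|v|$ and $\lambda_j=1+2\pi ij/\log\alpha$ for $j\in\mathbb Z$.
When $d=1$, the only spherical harmonic of odd degree is, up to a factor, the
sign function, which has degree $1$.

\begin{theo}\label{spec}
Let $Z\neq0$ be a real spherical harmonic of odd degree, $j\in\mathbb Z$ and
$0<\varrho<\min(1/2,\,2\pi/|\log\alpha|)$. There is
$\gamma_1=\gamma_1(d,\alpha,Z,j,\varrho)$ such that, for $\gamma\ge\gamma_1$
and every radial profile $F\in\PP$, the operator $\LL$ has an eigenvalue
$\lambda$ with $|\lambda-\lambda_j|\le\varrho$ and an associated eigenfunction
of the form $H(|v|)Z(\hat v)$. If $j\neq0$, or if $Z$ has degree at least $3$,
this eigenfunction has zero mass and zero momentum.
\end{theo}

The excluded case corresponds to the trivial eigenvalue $1$, which comes from
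Galilean invariance.

\begin{nb}
These results disprove the conjecture as a statement about the whole family and
about general data. They do not settle the case of hard spheres, and we do not
compute $\gamma_0$. The unstable perturbations are not radial, and nothing is
claimed inside the class of radial data, to which the computations of
\cite{EB1,EB2} are restricted. Finally, we do not determine what generic
solutions do instead.
\end{nb}

Let us describe the mechanism informally. For large $\gamma$, a particle drifts
outwards under \eqref{SS} until it reaches a thin shell, which in our
normalisation is $|v|\simeq1$. There it meets, almost head on, a particle of
almost opposite velocity. The pair $(V+p,V-p)$, with $V$ small, is then sent to
$(V-\alpha p,V+\alpha p)$. The collision reduces $p$ but not $V$, so the lack of
symmetry of the pair is amplified by $1/\alpha$ in each cycle. In dual terms,
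every odd function $\varphi$ with $\nabla\varphi(\alpha p)=\nabla\varphi(p)$ is
almost a collision invariant, and the functions $|v|^{\lambda_j}Z(\hat v)$ are
of this kind.

The proof has three ingredients.
\begin{enumerate}
\item \emph{A posteriori estimates} show that, for every radial profile,
collisions take place in a shell of width $(\log\gamma)^2/\gamma$. No
uniqueness of the profile is needed.
\item \emph{A resolvent estimate} turns the approximate invariants into
eigenvalues. Although the collision frequency in the shell is of order
$\gamma$, the loss part of $\LL$ is dissipative in $L^1$, and this is enough to
control the errors.
\item \emph{An invariant cone}, together with analyticity in time, shows that
generic solutions cannot settle on an unstable profile.
\end{enumerate}

To localise the essential spectrum we split $\LL$ into a dissipative and a
compact part in a weighted $L^1$ space. This technique comes from
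\cite{GMM,MS}, and we follow the form it takes for an inelastic Boltzmann
equation in \cite{CL}. The use of cones and of the dense range of the
linearised flow is classical for parabolic equations \cite{He}, and analyticity
is obtained by the parameter trick of \cite{An}.

\subsection{Plan of the paper}

Section \ref{sec:prel} introduces the collision operator and states what we
need about the Cauchy problem. Radial profiles are studied in Section
\ref{sec:prof}. Theorem \ref{spec} is proved in Section \ref{sec:spec} and
Theorem \ref{main} in Section \ref{sec:nonlin}. The two appendices contain the
proofs of well-posedness and of existence of profiles.

\subsection{Notation}

We write $r=|v|$, $r_*=|w|$, $\bar r=\max(r,r_*)$ and $M_s(f)=\int f|v|^s$.
Radial functions of $v$ are also regarded as functions of $r$. The subspace of
$\X$ of functions with zero mass and momentum is $\X_0$. Spaces are
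complexified in spectral arguments. The constants $c,C>0$ may change from line
to line. In Section \ref{sec:prof} and Subsection \ref{sec:unst} they do not
depend on $\gamma$, $K$ or $F$; elsewhere they may, unless otherwise stated.

\section{Preliminary results}\label{sec:prel}

\subsection{The kinetic model}\label{sec:model}

Set $\beta=\frac{1+\alpha}2$, $V=\frac{v+w}2$ and $p=\frac{v-w}2$. For
$n\in\mathbb S^{d-1}$, the post-collisional velocities are
\[
 v'=v-2\beta(p\cdot n)n,\qquad w'=w+2\beta(p\cdot n)n .
\]
Let $\dd n$ be the uniform probability measure on the sphere. A constant factor
in the rate only changes the unit of time, and we take the rate to be
$c_\gamma|p\cdot n|^\gamma\dd n$, normalised to have total mass $|p|^\gamma$.
Note that $c_\gamma\le C(d)\gamma^{d}$. Let $\E$ be the expectation for the
probability measure $c_\gamma|\hat p\cdot n|^\gamma\dd n$. The symmetric
bilinear operator $\Q$ is defined by
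\begin{equation}\label{weak}
\begin{gathered}
 \int\Q(g,h)\varphi=\frac12\iint h(v)g(w)|p|^\gamma\A[\varphi](v,w)\dd v\dd w,\\
 \A[\varphi]=\E[\varphi(v')+\varphi(w')]-\varphi(v)-\varphi(w).
\end{gathered}
\end{equation}
Denoting by $\Q^+$ the contribution of the term with $\E$, we have
\[
 2\Q(g,h)=2\Q^+(g,h)-\Sigma_gh-g\Sigma_h,\qquad
 \Sigma_g(v)=\int g(w)|p|^\gamma\dd w .
\]
Since $|p|\le\bar r$ and $|v'|,|w'|\le\sqrt2\,\bar r$,
\begin{equation}\label{bil}
 \|\Q(g,h)\|_\X\le C\big(\|g\|_\X\|h\|_\Y+\|g\|_\Y\|h\|_\X\big).
\end{equation}
Jensen's inequality gives $\Sigma_g(v)\ge(r/2)^\gamma$ for $g\in\PP$.

One has $v'=V-q$ and $w'=V+q$, where $q=(1+\alpha)(p\cdot n)n-p$. Thus
$q-\alpha p=(1+\alpha)((p\cdot n)n-p)$. As
$\E[1-(\hat p\cdot n)^2]=\frac{d-1}{\gamma+d}$, we obtain
\begin{equation}\label{q}
 \alpha|p|\le|q|\le|p|,\qquad |\E q-\alpha p|\le\frac{2d}\gamma|p|,\qquad
 \E|q-\alpha p|^2\le\frac{4d}\gamma|p|^2,
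\end{equation}
and
\begin{equation}\label{energy}
 \A[|\cdot|^2]=-2(1-\alpha^2)\frac{\gamma+1}{\gamma+d}\,|p|^2 .
\end{equation}
We shall use the following inequality of Povzner type.

\begin{lemme}\label{povz}
For $s\ge2$ there are $\theta\in(0,1)$ and $A\ge1$ such that
\[
 \E[\omega_s(v')+\omega_s(w')]+\omega_s(w)\le\theta\,\omega_s(v)
 \qquad\text{whenever }r\ge A(1+r_*).
\]
In particular, for all $v,w$,
\begin{equation}\label{povz2}
 |p|^\gamma\big(\E[\omega_K(v')+\omega_K(w')]+\omega_K(w)\big)
 \le\theta|p|^\gamma\omega_K(v)+C\omega_{K+\gamma}(w).
\end{equation}
\end{lemme}

\begin{proof}
If $r=1$ and $w=0$, then $|v'|^2+|w'|^2<1$ almost surely, so
$\E[|v'|^s+|w'|^s]<1$. The first claim follows by continuity and homogeneity.
For $r<A(1+r_*)$, the left-hand side of \eqref{povz2} is at most
$C\omega_{K+\gamma}(w)$.
\end{proof}

\subsection{The Cauchy problem}

Let $\mathcal E_T=W^{1,1}(0,T;\X)\cap L^1(0,T;\Y)$. The next two propositions
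are proved in Appendix \ref{app:cauchy}.

\begin{propo}\label{lin}
Let $g\in C([0,T];\PP)\cap L^1(0,T;\Y)$, $h_0\in\X$ and $\xi\in L^1(0,T;\X)$.
The problem $\partial_\tau h=2\Q(g,h)+\xi$, $h(0)=h_0$, has a unique solution
in $\mathcal E_T$, and
\[
 \sup_{[0,T]}\|h\|_\X+\int_0^T\|h\|_\Y
 \le C\Big(\|h_0\|_\X+\int_0^T\|\xi\|_\X\Big),
\]
where $C$ depends on $T$ and $g$ only through a bound for $\int_0^T\|g\|_\Y$.
\end{propo}

By the change of variables leading to \eqref{SS}, the same holds on bounded
time intervals with $\partial_th+\dv(vh)$ in place of $\partial_\tau h$.

\begin{propo}\label{cauchy}
For $f_0\in\PP$, equation \eqref{BE} has a unique solution
$g(\tau)=\Phi_\tau f_0\in\PP$ belonging to $\mathcal E_T$ for all $T$. It
depends continuously on $f_0$, and $g(\tau)>0$ a.e. if $f_0>0$ a.e. Moreover:
\begin{enumerate}
\item The solution of \eqref{SS} satisfies $\inf_{t\ge1}M_1(f(t))>0$, and
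$\sup_{t\ge1}M_s(f(t))\le C_s$ for every $s\ge0$, with $C_s$ independent of
$f_0$.
\item Let $U(T,\tau)$ be the propagator of $\partial_\tau h=2\Q(g,h)$ from time
$\tau$ to time $T$. If $g(\tau)+\vartheta h\in\PP$ for small $\vartheta>0$,
then $\Phi_{T-\tau}(g(\tau)+\vartheta h)=g(T)+\vartheta U(T,\tau)h+o(\vartheta)$
in $\X$.
\item For $h\in\X$, the map $\tau\mapsto U(T,\tau)h\in\X$ is real analytic on
$(0,T)$ and tends to $h$ as $\tau\to T$.
\end{enumerate}
\end{propo}

In particular, a profile in $\PP$ has moments of all orders. The next lemma
shows that the choice of scaling in \eqref{SS} is no restriction.

\begin{lemme}\label{limit}
If $f_0\in\PP$ and the solution of \eqref{BE} has the scaling limit $G$, then
$f(t)$ converges in $\X$ to a profile, which is a dilate of $G$.
\end{lemme}

\begin{proof}
We have $\|f(t)-D_{\sigma(t)}G\|_{L^1}\to0$ for some $\sigma(t)>0$. By
Proposition \ref{cauchy}(1), the family $f(t)$, $t\ge1$, is tight and does not
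concentrate at the origin. Hence $\sigma(t)$ eventually stays in a compact
subset of $(0,\infty)$. The orbit is thus relatively compact in $L^1$, and in
$\X$ by the moment bounds. Each of its limit points lies on a solution of
\eqref{SS} defined for all $t\in\R$, of the form $D_{\tilde\sigma(t)}G$ with
$\tilde\sigma$ in the same compact set. By \eqref{energy},
$\tilde\sigma'=\tilde\sigma(1-c\tilde\sigma^\gamma)$, where $c>0$ is determined
by $G$. The only such solution is $\tilde\sigma\equiv c^{-1/\gamma}$.
\end{proof}

\section{A posteriori estimates for radial profiles}\label{sec:prof}

In this section $\gamma$ is large and the constants depend only on $d$ and
$\alpha$. We fix numbers $\beta<\beta_1<a<b<1$ and set
\[
 k=\sqrt\gamma,\qquad\ell=(\log\gamma)^2,\qquad\delta=\ell/\gamma .
\]
The symbol $\eg$ stands for any quantity which is $O(\gamma^{-m})$ for every
$m$, uniformly in $F$. Examples are $\gamma^Ce^{-c\ell}$ and $\gamma^Ce^{-ck}$.

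\subsection{Geometry of the collisions}

For fixed $v$, let $\langle\cdot\rangle$ denote the average over $w$ in the
sphere of radius $r_*$, and put $B(r,r_*)=\langle|p|^\gamma\rangle$. Replacing
$n$ by $-n$ does not change a collision, so we orient $n$ by $p\cdot n\ge0$.

\begin{lemme}\label{geom}
The function $B$ is nondecreasing in each variable and homogeneous of degree
$\gamma$. Moreover, for $x>0$,
\begin{gather}
 \gamma^{-C}\Big(\frac{r+r_*}2\Big)^\gamma\le B\le\Big(\frac{r+r_*}2\Big)^\gamma,
 \label{g1}\\
 \big\langle|p|^\gamma\,\E\one_{\{|v-rn|+|w+r_*n|>x\bar r\}}\big\rangle
 \le\gamma^Ce^{-\gamma x^2/8}B,\label{g2}\\
 \big\langle|p|^\gamma\,\E[|v'|^k+|w'|^k]\big\rangle
 \le\gamma^C(\beta_1\bar r)^kB.\label{g3}
\end{gather}
\end{lemme}

\begin{proof}
$B$ is symmetric, and spherical means of a convex function increase with the
radius. The cap $|\hat w+\hat v|\le1/\gamma$ has measure at least
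$\gamma^{-C}$, and on it $2|p|\ge(1-1/\gamma)(r+r_*)$. This gives \eqref{g1}.

Next, write $2p\cdot n=r+r_*-\Delta$ with
$\Delta=(r-v\cdot n)+(r_*+w\cdot n)$. Then
$|v-rn|^2+|w+r_*n|^2\le2\bar r\Delta$. On the event in \eqref{g2} we therefore
have $\Delta\ge x^2\bar r/4\ge x^2(r+r_*)/8$, and so
\[
 |p\cdot n|^\gamma\le e^{-\gamma x^2/8}\Big(\frac{r+r_*}2\Big)^\gamma .
\]
Now \eqref{g2} follows from \eqref{g1} and the bound on $c_\gamma$.

Finally, the collision with direction $n$ sends $(rn,-r_*n)$ to two vectors of
lengths $|(1-\beta)r-\beta r_*|$ and $|\beta r-(1-\beta)r_*|$, both at most
$\beta\bar r$. By linearity,
\[
 |v'|,\,|w'|\le\beta\bar r+|v-rn|+|w+r_*n| .
\]
Apply \eqref{g2} with $x=\beta_1-\beta$, and use $|v'|,|w'|\le\sqrt2\,\bar r$
on the exceptional event. Since $2^{k/2}e^{-c\gamma}\le\beta_1^k$ for large
$\gamma$, we get \eqref{g3}.
\end{proof}

\subsection{The collision shell}

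Let $F\in\PP$ be a radial profile and $\Sigma=\Sigma_F$. By Lemma \ref{geom},
$\Sigma$ is radial and nondecreasing, and
\begin{equation}\label{hom}
 \Sigma(\sigma v)\le\sigma^\gamma\Sigma(v)\qquad\text{for }\sigma\ge1 .
\end{equation}

\begin{propo}\label{shell}
For $\gamma$ large there is $R_0>0$ with $\Sigma(R_0)=\gamma\ell$. The radii
$R_i=R_0(1+1/\gamma)^i$, $i=0,1,2$, satisfy $|R_i-1|\le\delta/2$, and
\begin{gather}
 \Sigma\le\eg\ \text{ on }\{r\le1-\delta\},\qquad
 \Sigma\le C\gamma\ell\ \text{ on }\{r\le R_2\},\label{s1}\\
 \int_{r_*>R_1}F(w)|p|^\gamma\omega_k(w)\dd w\le\eg\,(1+\Sigma(v))
 \qquad\text{for all }v .\label{s2}
\end{gather}
\end{propo}

\begin{proof}
Write $\Q^+=\Q^+(F,F)$ and $N=\int F\Sigma=\int\Q^+$. The equation
$\dv(vF)=\Q^+-F\Sigma$ gives
\begin{equation}\label{stat}
 \int F\Sigma W=\int F\,v\cdot\nabla W+\int\Q^+W
\end{equation}
for locally Lipschitz functions $W$ which, together with their gradient, grow
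at most polynomially.

\smallskip\noindent\emph{First step: moments.}
By \eqref{g3}, $\int\Q^+r^k\le\eg\int F\Sigma r^k$. So \eqref{stat} with
$W=r^k$ yields $\int F\Sigma r^k\le2kM_k(F)$. In particular
$\Sigma(0)\le2k<\gamma\ell$, and $R_0$ exists. As $\Sigma\ge(r/2)^\gamma$, we
have $R_0\le3$. Moreover
$\int_{r>R_0}Fr^k\le\frac{2k}{\gamma\ell}M_k(F)$, whence $M_k(F)\le2R_0^k$.
Therefore
\begin{equation}\label{mom}
 \int F\Sigma\,(r/R_0)^k\le4k,\qquad\int\Q^+(r/R_0)^k\le\eg,\qquad
 N\le2\gamma\ell .
\end{equation}
The second bound in \eqref{s1} follows from \eqref{hom}.

\smallskip\noindent\emph{Second step: the outer region.}
For $i=1,2$ define
\[
 W_i=\min\big\{(r/R_i)^{\gamma\ell/4},\ (r/R_i)^k\big\}.
\]
Then $W_i\le\eg$ for $r\le R_{i-1}$, and
$v\cdot\nabla W_i\le\frac14\gamma\ell\,W_i$. Since $\Sigma\ge\gamma\ell$ for
$r\ge R_0$,
\begin{equation}\label{W}
 v\cdot\nabla W_i\le\tfrac14\Sigma W_i+\eg .
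\end{equation}
From \eqref{stat} with $W=W_1$ and \eqref{mom} we deduce
\begin{equation}\label{out}
 \int_{r>R_1}F\Sigma\,(r/R_1)^k\le\eg .
\end{equation}

\smallskip\noindent\emph{Third step: $N\ge c/\gamma$.}
The radial flux $\mathcal J(\rho)=|\mathbb S^{d-1}|\rho^dF(\rho)$ has bounded
variation, and $\int_0^\infty\mathcal J\dd\rho/\rho=1$. Hence it vanishes at
$0$, and
\[
 \mathcal J(\rho)=\int_{r<\rho}(\Q^+-F\Sigma)\le\int_{r<\rho}\Q^+\le N .
\]
In particular $F(w)\le CN|w|^{-d}$. We improve the bound on $\mathcal J$ for
small $\rho$. Let $A\ge3$. By \eqref{mom}, the pairs with $\bar r>A$ contribute
at most $8k(3/A)^k$ to $\int\Q^+$. For the other pairs we may assume
$r\le r_*\le A$, and then $F(w)|p\cdot n|^\gamma\le CNA^{\gamma-d}$. For fixed
$v$ and $n$, each of the conditions $|v'|<\rho$ and $|w'|<\rho$ confines
$w\cdot n$ to an interval of length $C\rho$. Consequently
\[
 \mathcal J(\rho)\le\gamma^C\rho A^\gamma+8k(3/A)^k .
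\]
For $\rho\le\rho_0:=9^{-2\gamma}$ take $A=\rho^{-1/(2\gamma)}\ge9$. Then
$\mathcal J(\rho)\le\gamma^C\rho^{1/2}+8k\rho^{k/(4\gamma)}$, so the ball of
radius $\rho_0$ has $F$-mass at most $\eg$. The region $\rho_0\le r\le3$ has
mass at most $N\log(3/\rho_0)\le C\gamma N$. The region $r>3$, where
$\Sigma\ge1$, has mass at most $N$. The claim follows.

\smallskip\noindent\emph{Fourth step: position of the shell.}
Let $r_0=\gamma^{-2/\gamma}$. The pairs with $\bar r\le r_0$ contribute at most
$\gamma^{-2}$ to $N$. By the third step and \eqref{out}, it follows that
$\int_{r_0<r\le R_1}F\Sigma\ge c/\gamma$. Hence $R_1>r_0$ and
$\int_{r>r_0}F\ge\gamma^{-3}$. With \eqref{g1} this gives
\begin{equation}\label{low}
 \Sigma(v)\ge\gamma^{-C}\Big(\frac{r+r_0}2\Big)^\gamma
 \ge\gamma^{-C-2}\Big(\frac{1+r}2\Big)^\gamma .
\end{equation}
Taking $r=R_0$, and recalling that $R_1>r_0$, we find
$|R_i-1|\le C\gamma^{-1}\log\gamma\le\delta/2$. In particular
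$\frac12\le R_i^k\le2$.

\smallskip\noindent\emph{Final step.}
If $r\le1-\delta$ and $r_*\le2$, then $r+r_*\le(1-\delta/3)(1+r_*)$. So, for
$r\le1-\delta$, \eqref{low} and \eqref{out} give
\[
 \Sigma(v)\le\gamma^C\Big(e^{-\ell/3}N+\int_{r_*>2}F\Sigma\Big)\le\eg .
\]
This completes \eqref{s1}. Lastly,
$\frac{r+r_*}2\le\max(1,\frac{1+r}2)\max(1,\frac{1+r_*}2)$, so \eqref{low}
implies $|p|^\gamma\le\gamma^C(1+\Sigma(v))(1+\Sigma(w))$. Then \eqref{s2}
follows from \eqref{out}.
\end{proof}

\section{Spectral analysis of the linearised operator}\label{sec:spec}

Let $F\in\PP$ be a radial profile. By Proposition \ref{lin}, the equation
$\partial_th+\dv(vh)=2\Q(F,h)$ defines a $C_0$-semigroup $\mathcal S(t)$ on
$\X$, which leaves $\X_0$ invariant and satisfies
$\int_0^1\|\mathcal S(t)h\|_\Y\dd t\le C\|h\|_\X$. Writing the resolvent as a
Laplace transform, we see that the domain $\mathscr D(\LL)$ of its generator
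lies in $\Y$. On this domain the generator is given by the formula for $\LL$ in
the sense of distributions, and thus $\dv(vh)\in\X$.

The semigroup commutes with the action of $O(d)$. By Schur's lemma it leaves
invariant the closed subspace $\X_Z$ of functions of the form $H(r)Z(\hat v)$.

\subsection{The essential spectrum}

\begin{propo}\label{ess}
The essential spectral radius of $\mathcal S(1)$, and those of its restrictions
to $\X_0$ and $\X_Z$, are at most $e^{1/4}$. The spectrum of $\LL|_{\X_Z}$ in
$\{\re\lambda>1/4\}$ consists of eigenvalues.
\end{propo}

\begin{proof}
For $A>0$ let
\[
 \mathcal Kh=\int_{r\le A}h(v)\,\kappa_v\dd v,\qquad
 \kappa_v=2\Q^+(F,\delta_v)-F\Sigma_{\delta_v}.
\]
For $g\in\Y$, the measure $\Q^+(g,\delta_0)$ is absolutely continuous. Indeed,
when $v=0$, the map $w\mapsto w'$ is linear and invertible for each $n$, while
$v'=\beta(w\cdot n)n$ and $w\cdot n$ has a density. Thus
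$g\mapsto\Q^+(g,\delta_0)$ is bounded from $\Y$ to $\X$. Translations are
strongly continuous in both spaces, so $v\mapsto\kappa_v\in\X$ is continuous.
Therefore $\mathcal K$ is compact.

Let $\mathcal T(t)$ be the semigroup generated by $\LL-\mathcal K$, and let
$\Lambda>0$. By Proposition \ref{lin} and \eqref{povz2}, its orbits are locally
integrable in time with values in $\Y$ and satisfy
\[
 \frac{\dd}{\dd t}\int|h|(\omega_K+\Lambda)\le\int|h|\Big[K\omega_K
 -(1-\theta)\Sigma\omega_K+C+3\Lambda\Sigma\one_{r>A}\Big].
\]
Since $\Sigma\to\infty$ at infinity, we can choose $\Lambda$ such that
$K\omega_K+C-\frac{1-\theta}2\Sigma\omega_K\le\Lambda/4$ everywhere. We then
choose $A$ such that $3\Lambda\le\frac{1-\theta}2\omega_K$ for $r>A$. The
bracket is at most $\Lambda/4$, so $\|\mathcal T(t)\|\le Ce^{t/4}$.

Finally, $s\mapsto\mathcal S(1-s)\mathcal K$ is norm continuous, so that
\[
 \mathcal S(1)-\mathcal T(1)=\int_0^1\mathcal S(1-s)\mathcal K\mathcal T(s)\dd s
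\]
is compact. This bounds the essential spectral radius of $\mathcal S(1)$. The
bound passes to $\X_0$, which has finite codimension, and to $\X_Z$, which is
invariant under $\mathcal K$ as well. The last assertion is then
\cite[Corollary IV.2.11]{EN}.
\end{proof}

\subsection{Unstable eigenvalues}\label{sec:unst}

We return to the conventions of Section \ref{sec:prof}, except that constants
may now also depend on $Z$, $j$ and $\varrho$. We normalise $Z$ in
$L^2(\mathbb S^{d-1})$ for the surface measure. Let $\zeta(r)$ be smooth and
nondecreasing, with $\zeta=0$ on $[0,a]$ and $\zeta=1$ on $[b,\infty)$. For
$|\lambda-\lambda_j|\le\varrho$ define the odd function
\[
 \varphi_\lambda(v)=r^\lambda Z(\hat v)
 \big[\alpha^{1-\lambda}+(1-\alpha^{1-\lambda})\zeta(r)\big].
\]
It is an approximate collision invariant in the following sense.

\begin{lemme}\label{inv}
Let $x=\ell/\sqrt\gamma$. If $r,r_*\in[1-\delta,1+\delta]$ and $|V|\le x$, then
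$|\A[\varphi_\lambda](v,w)|\le Cx^3$.
\end{lemme}

\begin{proof}
We have $||p|-1|\le2x$. By \eqref{q}, both $p$ and $q$ stay in a fixed annulus,
near which $\varphi_\lambda$ is smooth. As $\varphi_\lambda$ is odd, Taylor's
formula gives
\[
 \A[\varphi_\lambda]=2V\cdot\big(\E\nabla\varphi_\lambda(q)
 -\nabla\varphi_\lambda(p)\big)+O(|V|^3).
\]
By \eqref{q} again,
$\E\nabla\varphi_\lambda(q)=\nabla\varphi_\lambda(\alpha p)+O(1/\gamma)$. Since
$\alpha|p|<a$ and $|p|>b$, homogeneity shows that
$\nabla\varphi_\lambda(\alpha p)=\nabla\varphi_\lambda(p)$. It remains to note
that $x/\gamma\le x^3$.
\end{proof}

Suppose that $h\in\mathscr D(\LL)\cap\X_Z$ solves
\begin{equation}\label{res}
 \lambda h-\LL h=\xi,\qquad\text{where }\|\xi\|_{L^1}=1
 \text{ and }\xi=0\text{ for }r>a .
\end{equation}
Set
\[
 J=\int h\,\zeta'(r)r^{\lambda+1}Z(\hat v)\dd v,\qquad
 E=\iint h(v)F(w)|p|^\gamma\A[\varphi_\lambda]\dd v\dd w .
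\]
We have $\lambda\varphi_\lambda-v\cdot\nabla\varphi_\lambda
=(\alpha^{1-\lambda}-1)\zeta'r^{\lambda+1}Z$. Testing \eqref{res} against
$\varphi_\lambda$ therefore gives
\begin{equation}\label{id}
 (\alpha^{1-\lambda}-1)J=E+\int\xi\varphi_\lambda .
\end{equation}
Here and below, integration by parts is justified by $h,\dv(vh)\in\X$, using
cut-offs in $\log r$ at the origin and at infinity. The following estimate is
the core of the proof.

\begin{propo}\label{key}
If $\gamma$ is large, $|\lambda-\lambda_j|=\varrho$ and $h$ solves \eqref{res},
then $|E|\le C\ell^4\gamma^{-1/2}$.
\end{propo}

\begin{proof}
Introduce the finite quantities
\[
 \N=\int|h|(1+\Sigma)\omega_k,\qquad I=\int_{r\ge a}|h|,\qquad
 \mathcal O=\int_{r>R_2}|h|\Sigma r^k .
\]
The function $h$ is locally absolutely continuous along almost every ray, and
$\re\lambda\ge\frac12$. Multiplying \eqref{res} by $\bar hW/|h|$, where
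$W\ge0$, and taking real parts, we get
\begin{equation}\label{kato}
 \int|h|\big(\tfrac12+\Sigma\big)W\le\int|h|\,v\cdot\nabla W
 +2\int\Q^+(F,|h|)W+\int F\Sigma_{|h|}W+\int|\xi|W .
\end{equation}
Observe that $\int F\Sigma_{|h|}=\int|h|\Sigma$. By \eqref{s2},
\begin{equation}\label{far}
 \int F(w)|p|^\gamma\omega_k(w)\dd w\le3\Sigma(v)+\eg(1+\Sigma(v)).
\end{equation}
Together with \eqref{g3} and $\beta_1<a$, this shows that
\begin{equation}\label{gain}
 \int\Q^+(F,|h|)\,(r/a)^k\le\eg\N .
\end{equation}
We also record that, since $R_2\le1+\delta/2$,
\begin{equation}\label{near}
 |p|^\gamma\le(1-\delta/4)^\gamma\le\eg\qquad
 \text{if }r\le R_2\text{ and }r_*\le1-\delta .
\end{equation}

\smallskip\noindent\emph{First step: the outer region.}
Take $W=W_2$ in \eqref{kato}. The first term on the right is controlled by
\eqref{W} and the second by \eqref{gain}. The third is at most $\eg\N$, by
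\eqref{s2} and because $W_2\le\eg$ for $r\le R_1$. The last is at most $\eg$.
Hence $\mathcal O\le\eg(\N+1)$.

\smallskip\noindent\emph{Second step: the full norm.}
By \eqref{s1}, $\int|h|\Sigma\le\eg\N+C\gamma\ell I+\mathcal O$. With $W=1$,
\eqref{kato} gives $\frac12\|h\|_{L^1}\le2\int|h|\Sigma+1$. Since
$\N\le C(\|h\|_{L^1}+\int|h|\Sigma+\mathcal O)$, we obtain
\begin{equation}\label{N}
 \N\le C(\gamma\ell I+1).
\end{equation}
From now on, $\eg\N$ and $\mathcal O$ can both be bounded by $\eg(I+1)$.

\smallskip\noindent\emph{Third step: dissipativity of the loss part.}
Take $W=\zeta$ in \eqref{kato}. The third term on the right is at most
$\int|h|\Sigma$. By \eqref{s1}, this exceeds the term $\int|h|\Sigma\zeta$ on
the left by at most $\eg\N$. These two large terms thus cancel, and using
\eqref{gain} we are left with
\begin{equation}\label{I}
 I\le C\int_{a\le r\le b}|h|+\eg(I+1).
\end{equation}

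\smallskip\noindent\emph{Fourth step: transport across the annulus.}
On $\{a\le r\le b\}$ we have
\[
 \lambda h+\dv(vh)=2\Q^+(F,h)-\Sigma h-F\Sigma_h .
\]
The three terms on the right have $L^1$ norm at most $\eg(I+1)$ on this set.
For the first two this follows from \eqref{gain} and \eqref{s1}. For the last,
use \eqref{near} when the velocity carried by $h$ has modulus at most $R_2$,
and the bound on $\mathcal O$ otherwise. If $h=H(r)Z(\hat v)$, the left-hand
side equals $r^{1-d-\lambda}(r^{d+\lambda}H)'Z$. So $r^{d+\lambda}H$ has
variation at most $\eg(I+1)$ on $[a,b]$. Its mean for the probability measure
$\zeta'\dd r$ is $J$. Thus \eqref{I} becomes
\begin{equation}\label{IJ}
 I\le C|J|+\eg .
\end{equation}

\smallskip\noindent\emph{Final step: the collision term.}
We have $|\A[\varphi_\lambda]|\le C(\omega_k(v)+\omega_k(w))$. We discard in
turn the following sets of pairs, each of which contributes at most $\eg(I+1)$
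to $E$:
\begin{itemize}
\item those with $r>R_2$, by \eqref{far} and the first step;
\item those with $r_*>R_1$, by \eqref{s2};
\item those with $r<1-\delta$, by \eqref{s1};
\item those with $r_*<1-\delta$, by \eqref{near}.
\end{itemize}
For the remaining pairs, $r,r_*\in[1-\delta,1+\delta]$. If $|V|>x$, then for
every $n$
\[
 |v-rn|+|w+r_*n|\ge2|V|-2\delta>x\bar r .
\]
By \eqref{g2}, these pairs contribute at most $\gamma^Ce^{-\ell^2/8}\N$. To all
the others Lemma \ref{inv} applies. Using \eqref{N}, we arrive at
\[
 |E|\le Cx^3\N+\eg(I+1)\le C\ell^4\gamma^{-1/2}(I+1).
\]
On the circle $|\lambda-\lambda_j|=\varrho$ we have
$|\alpha^{1-\lambda}-1|\ge c$. So \eqref{id} and \eqref{IJ} give
$I\le C(|E|+1)$. For large $\gamma$ the last two inequalities imply $I\le C$,
and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
Suppose that the closed disc $|\lambda-\lambda_j|\le\varrho$ lies in the
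resolvent set of $\LL|_{\X_Z}$. Let $\xi$ be the positive multiple of
$\overline{\varphi_{\lambda_j}}\,\one_{r\le a}$ with $\|\xi\|_{L^1}=1$. Then
$\int\xi\varphi_{\lambda_j}$ is a positive number which does not depend on
$\gamma$. Take $h=(\lambda-\LL)^{-1}\xi$. The function $J(\lambda)$ is
holomorphic near the disc, and so is $E(\lambda)$ by \eqref{id}. Since
$\alpha^{1-\lambda_j}=1$, the maximum principle and Proposition \ref{key} give
\[
 \int\xi\varphi_{\lambda_j}=|E(\lambda_j)|\le C\ell^4\gamma^{-1/2},
\]
which is impossible for large $\gamma$. Hence the disc contains a point
$\lambda$ of the spectrum, and this is an eigenvalue by Proposition \ref{ess}.

An eigenfunction $h\in\X_Z$ is odd, so it has zero mass. Testing against $v$
gives $(\lambda-1)\int vh=0$, and $\lambda\ne1$ when $j\neq0$. When $Z$ has
degree at least $3$, the momentum vanishes by orthogonality.
\end{proof}

\section{Nonlinear instability}\label{sec:nonlin}

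Let $\gamma_0$ be the threshold of Theorem \ref{spec} for $Z=\hat v_1$, $j=1$
and some admissible $\varrho$. We fix $\gamma\ge\gamma_0$. For every radial
profile, $\mathcal S(1)|_{\X_0}$ then has an eigenvalue of modulus at least
$e^{1/2}$.

\subsection{An invariant cone}

\begin{lemme}\label{cone}
Let $F\in\PP$ be a radial profile. There are $\eta_F>0$ and a nonempty open
cone $\mathcal C\subset\X_0$ with the following property. If $T\ge1$ and two
solutions of \eqref{SS} in $\PP$ satisfy $\|f_i(t)-F\|_{L^1}\le\eta_F$ for all
$t\ge T$, $i=1,2$, then $f_1(T)-f_2(T)\notin\mathcal C$.
\end{lemme}

\begin{proof}
By Proposition \ref{ess}, there is a circle centred at $0$, with radius in
$(e^{1/4},e^{1/2})$, which does not meet the spectrum of
$\mathcal S(1)|_{\X_0}$. The associated spectral projections are real, and give
a decomposition $h=h^u+h^s$ with a nontrivial unstable part. There are an
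equivalent norm $|h|_*=\max(|h^u|_*,|h^s|_*)$ and numbers $\mu_+>\mu_->1$ such
that
\[
 |\mathcal S(1)h^u|_*\ge\mu_+|h^u|_*,\qquad
 |\mathcal S(1)h^s|_*\le\mu_-|h^s|_* .
\]
Let $\mathcal C=\{|h^s|_*<|h^u|_*\}$. Any operator on $\X_0$ within distance
$\frac14(\mu_+-\mu_-)$ of $\mathcal S(1)$ maps $\mathcal C$ into itself, and on
$\mathcal C$ it multiplies $|h^u|_*$ by at least $\mu_-$.

The difference $h=f_1-f_2$ solves exactly the linear equation
\[
 \partial_th+\dv(vh)=2\Q(F,h)+2\Q(\bar f-F,h),\qquad\bar f=\tfrac12(f_1+f_2).
\]
By the Cauchy--Schwarz inequality and Proposition \ref{cauchy}(1),
$\|\bar f(t)-F\|_\Y\le C\eta_F^{1/2}$ for $t\ge T$. By \eqref{bil} and
Proposition \ref{lin}, the propagator of this equation over any time interval
of length one in $[T,\infty)$ is within $C\eta_F^{1/2}$ of $\mathcal S(1)$.
Choose $\eta_F$ small. If $h(T)\in\mathcal C$, then $\|h(T+m)\|_\X\to\infty$ as
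the integer $m$ tends to infinity, which contradicts the moment bounds.
\end{proof}

\subsection{Generic non-convergence}

Instability alone does not prevent solutions from leaving $F$ and converging to
it later. The next lemma allows us to rule this out for generic data.

\begin{lemme}\label{dense}
Along any solution of \eqref{BE} in $\PP$, the space $U(T,\tau_0)\X_0$ is dense
in $\X_0$ for $0<\tau_0<T$.
\end{lemme}

\begin{proof}
Let $\psi\in\X_0'$ vanish on $U(T,\tau_0)\X_0$, and let $h\in\X_0$. For
$\tau<\tau_0$ we have $U(T,\tau)=U(T,\tau_0)U(\tau_0,\tau)$, so
$\psi(U(T,\tau)h)=0$. By Proposition \ref{cauchy}(3) this identity extends to
all $\tau\in(0,T)$. Letting $\tau\to T$ we get $\psi(h)=0$.
\end{proof}

Dilations are automorphisms of $\X_0$. Hence the lemma also holds for the
propagator $\widetilde U$ of the linearisation of \eqref{SS}.

\begin{propo}\label{nowhere}
For every radial profile $F\in\PP$ and every $T\ge1$, the set
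\[
 \mathcal Z(F,T)=\big\{f_0\in\PP\,;\ \|f(t)-F\|_{L^1}\le\eta_F
 \text{ for all }t\ge T\big\}
\]
is closed and has empty interior in $\PP$.
\end{propo}

\begin{proof}
It is closed by continuous dependence on the data. Suppose that it contains a
nonempty relatively open set $\mathcal U$. Taking a convex combination with a
Gaussian, we find $f_0\in\mathcal U$ which is positive a.e. Choose $t_0>0$ so
small that $f(t_0)\in\mathcal U$, and note that $f(t_0)>0$ a.e.

Let $h\in\X_0$ satisfy $|h|\le Cf(t_0)$ for some $C$. For small $\vartheta>0$,
both $f(t_0)$ and $f(t_0)+\vartheta h$ belong to $\mathcal Z(F,T)$. By Lemma
\ref{cone}, the difference at time $T$ of the solutions issued from them is not
in $\mathcal C$. Dividing by $\vartheta$ and letting $\vartheta\to0$, we get
\[
 \widetilde U(t_0+T,t_0)h\notin\mathcal C .
\]
Such functions $h$ are dense in $\X_0$. Indeed, given $\tilde h\in\X_0$, take
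$\tilde h\,\one_{\{|\tilde h|\le mf(t_0)\}}$ with $m$ large, and restore zero
mass and momentum by adding $f(t_0)\one_{r\le1}$ times a small affine function.
So $\widetilde U(t_0+T,t_0)\X_0$ does not meet the open set $\mathcal C$. This
contradicts Lemma \ref{dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) holds for every $f_0$ outside $\bigcup_{T\in\mathbb N}\mathcal Z(F,T)$,
and this set is meagre by Proposition \ref{nowhere}.

For part (1), recall that $L^1$ is separable. The set of radial profiles is
therefore covered by countably many open $L^1$ balls, centred at radial
profiles $F_i$ and of radii $\eta_{F_i}$. If the solution issued from $f_0$ has
a radial scaling limit, then by Lemma \ref{limit} $f(t)$ converges to a point
of one of these balls. Hence $f_0\in\bigcup_{i,T\in\mathbb N}\mathcal Z(F_i,T)$,
which is meagre. By Baire's theorem its complement is dense in $\PP$.
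\end{proof}

\appendix

\section{Well-posedness of the Cauchy problem}\label{app:cauchy}

The scheme of truncation, moment bounds and weighted $L^1$ stability is the
classical one for the homogeneous Boltzmann equation \cite{Ar,MW}. We give the
details because $\gamma$ is large.

\begin{proof}[Proof of Proposition \ref{lin}]
Put $\mathcal Gh=2\Q^+(g,h)-g\Sigma_h$. By \eqref{povz2},
\begin{equation}\label{G}
 \|\mathcal Gh\|_\X\le\theta\big(\|\Sigma_gh\|_\X+\Theta'\|h\|_\X\big),\qquad
 \Theta(\tau)=C\int_0^\tau\|g\|_\Y .
\end{equation}
Define $[h]=\int_0^Te^{-\Theta}(\|\Sigma_gh\|_\X+\Theta'\|h\|_\X)$. The
explicit solution of $\partial_\tau h+\Sigma_gh=\tilde\xi$, $h(0)=h_0$,
satisfies
\[
 \max\Big(\sup_{[0,T]}e^{-\Theta}\|h\|_\X,\ [h]\Big)
 \le\|h_0\|_\X+\int_0^Te^{-\Theta}\|\tilde\xi\|_\X .
\]
By \eqref{G}, the map which sends $\tilde h$ to the solution with
$\tilde\xi=\mathcal G\tilde h+\xi$ is a $\theta$-contraction for the norm
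$[\,\cdot\,]$. This norm is finite on $\mathcal E_T$, and it controls that of
$L^1(0,T;\Y)$ because $\Sigma_g\ge(r/2)^\gamma$ and $\Theta'\ge c$. The result
follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cauchy}]
\emph{First step: moment inequalities.}
For $1\le L\le\infty$, let $\Q_L$ be defined by \eqref{weak} with
$|p|^\gamma\wedge L$ in place of $|p|^\gamma$. Let $s>2$. For $r\ge r_*$, Lemma
\ref{povz} gives
\[
 \A[\omega_s]\le-(1-\theta)\omega_s(v)+C\omega_{s-2}(v)\omega_2(w),
\]
and we have $|p|^\gamma\wedge L\le\omega_\gamma(v)\wedge L$. If $f$ is a
probability measure and $r$ is large, then $\{r_*\le r/2\}$ has $f$-mass at
least $\frac12$, and $|p|\ge r/4$ on this set. Therefore
\begin{equation}\label{A1}
 \int\Q_L(f,f)\,\omega_s\le C-c\int f\,(\omega_\gamma\wedge L)\,\omega_s ,
\end{equation}
with constants which do not depend on $L$, and depend on $f$ only through a
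bound for $M_2(f)$. Next, $|v'|+|w'|\ge|v+w|\ge r+r_*-2\min(r,r_*)$ and
$|p|\le\bar r$. Hence
\begin{equation}\label{A2}
 \int\Q_L(f,f)\,|v|\ge-2M_1M_\gamma\ge-2M_1^{3/2}M_{2\gamma-1}^{1/2}.
\end{equation}

\smallskip\noindent\emph{Second step: existence and uniqueness.}
Assume first that $f_0$ has moments of all orders. For $L<\infty$, $\Q_L$ is a
bounded bilinear map on each $L^1_s$, and the truncated equation has a global
solution $g_L\in\PP$ with nonincreasing energy. By \eqref{A1}, its moments are
bounded on bounded time intervals, uniformly in $L$. For $L<L'$,
\[
 \partial_\tau(g_L-g_{L'})=\Q_L(g_L+g_{L'},g_L-g_{L'})
 +(\Q_L-\Q_{L'})(g_{L'},g_{L'}),
\]
and the last term is $O(1/L)$ in $\X$. Inequality \eqref{povz2} holds for the
truncated rate too, hence so does the bound on $\sup\|h\|_\X$ in Proposition
\ref{lin}. Thus $g_L$ converges in $C([0,T];\X)$, and by interpolation in every
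$L^1_s$, to a solution $g$. By \eqref{A1},
$\int_0^T\|g\|_\Y\le C(T+\|f_0\|_\X)$.

The difference of two solutions solves
$\partial_\tau h=\Q(g_1+g_2,h)$. So Proposition \ref{lin} gives uniqueness, and
a Lipschitz estimate in $\mathcal E_T$ on bounded sets of data. By density,
existence extends to all $f_0\in\PP$. Positivity follows from
$g(\tau)\ge f_0\exp(-\int_0^\tau\Sigma_g)$.

\smallskip\noindent\emph{Third step: proof of (1).}
For solutions of \eqref{SS}, \eqref{energy} and Jensen's inequality give
$M_2'\le2M_2-cM_2^{1+\gamma/2}$. This bounds $M_2$ for $t\ge\frac12$,
independently of $f_0$. Then \eqref{A1} gives
$M_s'\le sM_s+C-cM_s^{1+\gamma/s}$, which bounds $M_s$ for $t\ge1$. These
computations are valid for data with all moments, and the bounds pass to the
limit by Fatou's lemma. Finally, by \eqref{A2}, $M_1'\ge M_1(1-CM_1^{1/2})$ for
$t\ge1$, which gives the lower bound.

\smallskip\noindent\emph{Final step: proof of (2) and (3).}
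By \eqref{bil}, the map
\[
 (\mu,f_0,u)\longmapsto\big(u(0)-f_0,\ \partial_su-\mu\Q(u,u)\big)
\]
is a continuous polynomial from $\mathbb C\times\X\times\mathcal E_1$ to
$\X\times L^1(0,1;\X)$. For $\mu>0$ and $f_0\in\PP$ it vanishes at
$u(s)=\Phi_{\mu s}f_0$. By Proposition \ref{lin}, this $u\in\mathcal E_1$
depends continuously on $(\mu,f_0)$, and the partial differential in $u$ at
this point is an isomorphism. By the implicit function theorem, near every
point of $(0,\infty)\times\PP$ the map $(\mu,f_0)\mapsto\Phi_\mu f_0$ is the
restriction of a holomorphic map. The differential of the latter in $f_0$ is
the propagator of the linearised equation.

This proves (2). It also shows that
$U(T,\tau)h=\mathrm D\Phi_{T-\tau}(\Phi_\tau f_0)h$ is analytic in
$\tau\in(0,T)$. If $h\in\Y$, then $U(\cdot,\tau)h-h$ solves the linearised
equation with zero datum and source $2\Q(g,h)$, so $U(T,\tau)h\to h$ as
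$\tau\to T$. This extends to $h\in\X$ because the operators $U(T,\tau)$ are
uniformly bounded.
\end{proof}

\section{Existence of radial profiles}

The following result is not used in the proofs above, but it shows that Theorem
\ref{spec} is not empty. As in \cite{MM1,ABCL}, it comes from a fixed-point
argument.

\begin{propo}\label{exist}
There is a radial profile in $\PP$.
\end{propo}

\begin{proof}
For $\sigma\le1/L$, the map $f\mapsto D_{e^\sigma}(f+\sigma\Q_L(f,f))$ is
weakly continuous on the set of radial probability measures. Let
$s=2(K+\gamma)$. For large $L$, \eqref{energy} gives
$\int\Q_L(f,f)|v|^2\le C-3M_2$. Once $M_2$ is bounded, \eqref{A1} gives
$\int\Q_L(f,f)|v|^s\le C-(s+1)M_s$. Using also \eqref{A2}, we can choose
successively $A_2$ and $A_s$ large and $a_1>0$ small, such that the nonempty,
convex and weakly compact set
\[
 \{M_2\le A_2,\ M_s\le A_s,\ M_1\ge a_1\}
\]
is invariant for all large $L$ and all small $\sigma\le1/L$. The
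Schauder--Tychonoff theorem provides a fixed point. Letting $\sigma\to0$ and
then $L\to\infty$, we get a radial probability measure $F\ne\delta_0$ with
$M_s(F)<\infty$ and $\dv(vF)=\Q(F,F)$.

Since $F$ is radial and $\dv(vF)$ is a finite measure, $F$ has a density away
from the origin. The pair $(0,0)$ has zero collision rate, so $\Q^+(F,F)$ is
absolutely continuous, as in the proof of Proposition \ref{ess}. Testing the
equation against $\chi(v/\rho)$, where $\chi$ is a smooth cut-off equal to $1$
near $0$, and letting $\rho\to0$, we find $\Sigma_F(0)F(\{0\})=0$. As
$\Sigma_F(0)>0$, there is no atom at the origin, and $F\in\PP\cap\Y$.
\end{proof}

\end{document}
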